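# A Flat Torus Theorem for Arbitrary Actions on Quadric Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the actions of finitely generated groups on quadric complexes, with no hypothesis of properness, local finiteness or finite dimension. Such a group has bounded orbits, has orbits quasi-isometric to a line, acts coboundedly on an invariant thick flat, or contains a free semigroup that is undistorted in the complex. This extends the Quadric Flat Torus Theorem of Hoda and Munro to all actions of polycyclic groups and of finitely generated groups without free subsemigroups.

## 1. Introduction

A flat torus theorem turns commuting isometries into Euclidean geometry. The model is the theorem for CAT(0) spaces [BH], and Elsner proved a simplicial version for systolic complexes [Els]. Quadric complexes, introduced by Hoda [Hod], are the square analogs of systolic complexes. They include CAT(0) square complexes, and finitely presented C(4)-T(4) groups act geometrically on them. Hoda and Munro [HM] proved that a non-cyclic free abelian group acting metrically properly on a quadric complex has rank two and stabilizes a flat. They also showed that a virtually $\mathbb Z^2$ group acting metrically properly stabilizes a thick flat. Duda applied their theorem to small cancellation complexes [Dud].

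We remove the hypothesis on the action and replace the hypothesis on the group by a necessary and sufficient condition.

All actions are by automorphisms, and $x$ is a base vertex. The *translation length* of $g$ is $\tau(g)=\lim d(x,g^nx)/n$, and $g$ is *loxodromic* if $\tau(g)>0$. Two elements $a,b$ generate an *undistorted free semigroup* if there are $c,c'>0$ with
$$d(ux,u'x)\ge c(|u|+|u'|)-c'$$
for all positive words $u,u'$ in $a,b$ that have no common first letter. Such a semigroup is free.

**Theorem A.** *Let a finitely generated group $G$ act on a quadric complex $X$. Exactly one of the following holds.*

1. *The action is* elliptic: *$Gx$ is bounded.*
2. *The action is* lineal: *$Gx$ is at finite Hausdorff distance from $\langle g\rangle x$ for some loxodromic $g\in G$.*
3. *The action is* planar: *$G$ stabilizes a thick flat and acts coboundedly on it.*
4. *$G$ contains an undistorted free semigroup.*

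**Theorem B.** *Let $G$ be virtually polycyclic, or finitely generated with no free subsemigroup of rank two (e.g. of subexponential growth). Then every action of $G$ on a quadric complex is elliptic, lineal or planar. If the action is metrically proper, then $G$ is virtually $\mathbb Z^n$ with $n\le2$.*

The theorem of Hoda and Munro follows. We also obtain its conclusion for free actions on complexes that omit some biclique $K_{n,n}$, locally finite or not (Corollary 7.2). The examples in Section 7 show that finite generation is needed, and that no invariant biclique or geodesic can be required in cases (1) and (2).

One step in the proof is of independent interest.

**Theorem C.** *A finitely generated group acting on a quadric complex without loxodromic elements has bounded orbits. In particular, this holds for finitely generated torsion groups.*

Theorem A is modeled on Gromov's classification of actions on hyperbolic spaces [Gro], and Theorem C says that his horocyclic type does not occur. The closest earlier result concerns CAT(0) square complexes. Gupta, Jankiewicz and Ng showed that a finitely generated group acting on one without a fixed point has uniform exponential growth or stabilizes a line or flat [GJN]. Genevois described the actions of polycyclic groups on CAT(0) cube complexes [Gen]. Hyperplanes, the basic tool in that setting, are not available here.

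Haettel and Osajda proved that locally elliptic actions of finitely generated groups on graphs of finite combinatorial dimension are elliptic, and they list quadric complexes among the applications [HO]. See also Duda and Gui [DG]. A quadric complex can have irrational translation lengths (Example 7.3), which finite combinatorial dimension forbids [Hae], so Theorem C is not covered by that argument.

Our substitute for hyperplanes is Proposition 3.3. Near a pair of vertices that violates Gromov's four-point inequality, the distance function splits as a sum of two functions of one variable. From [HM] we use only a lemma on 6-cycles and the description of thick flats.

### 1.1. Structure of the paper

Section 2 collects background. Section 3 proves the splitting property and two local-to-global lemmas. Section 4 proves Theorem C. In Section 5 we show that, unless there is an undistorted free semigroup, a finite-index subgroup fixes the ends of any given loxodromic element. Section 6 studies such subgroups, and Section 7 proves Theorems A and B.

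## 2. Quadric Complexes

Throughout, $X$ is a quadric complex with at least one edge. We identify it with its vertex set, equipped with the graph metric. Put
$$(y|z)_p=\tfrac12\big(d(p,y)+d(p,z)-d(y,z)\big),\qquad I(p,q)=\{y:(p|q)_y=0\},\qquad \|g\|=d(x,gx).$$
The triangle inequality gives
$$(u|a)_p\le (v|a)_p+(p|v)_u. \tag{2.1}$$
A *hexagon* is a closed path of length six, and a *diagonal* is an edge joining two of its antipodal vertices.

The 1-skeleta of quadric complexes are the connected graphs whose isometric cycles all have length four [Hod, Proposition 1.19]. They have the following properties.

- **(Q1)** The graph is bipartite, and any three vertices $p,y,z$ have a *median*, that is, a vertex of $I(p,y)\cap I(p,z)\cap I(y,z)$ [Ban].
- **(Q2)** Every hexagon has a diagonal [HM, Section 2.2].

The two lemmas below and all of Section 3 use only (Q1) and (Q2).

A *constraint* is a pair $(p,r)$ with $p\in X$ and $r\in\mathbb N$. A vertex $y$ *satisfies* it if $d(y,p)\le r$ and $d(y,p)\equiv r \pmod 2$. Constraints $(p,r)$ and $(p',r')$ are *compatible* if $p'$ satisfies $(p,r+r')$. The next lemma is the Helly property of absolute retracts of bipartite graphs [BDS]. We include a proof.

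**Lemma 2.1.** *Finitely many pairwise compatible constraints $(p_i,r_i)$ can be satisfied simultaneously.*

*Proof.* For a given $y$, the numbers $d(y,p_i)-r_i$ all have the same parity. Let $f(y)$ be their maximum, and suppose $f(y)\ge1$. For each $i$ attaining the maximum, let $D_i$ be the set of neighbors of $y$ that are closer to $p_i$. Two such indices have $(p_i|p_j)_y\ge1$, so the $D_i$ intersect pairwise by (Q1).

Suppose the $D_i$ have no common element. A minimal subfamily with empty intersection has at least three members $D_1,D_2,D_3$. Choose $a_i$ in all members of this subfamily except $D_i$. For $\{i,j,k\}=\{1,2,3\}$, a median $b_i$ of $a_j,a_k,p_i$ is adjacent to $a_j$ and $a_k$, and $d(b_i,p_i)=d(y,p_i)-2$. A diagonal of the hexagon $a_1,b_3,a_2,b_1,a_3,b_2$ then gives $a_i\in D_i$ for some $i$, a contradiction.

A common element of the $D_i$ has a smaller value of $f$. Hence some $y$ has $f(y)\le0$. If $f(y)$ is odd, replace $y$ by a neighbor. ∎

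The next lemma is in the spirit of Dress's criterion for combinatorial dimension [Dre]. Write $|i-j|$ for distance in the cycle $\mathbb Z/6$.

**Lemma 2.2.** *There are no vertices $p_i$ and integers $r_i\ge0$, $i\in\mathbb Z/6$, such that for all $i\ne j$*
$$d(p_i,p_j)\le r_i+r_j+|i-j|,$$
*with both sides of the same parity, and with equality when $|i-j|=3$.*

*Proof.* Attach a leg of length $r_i$ to the $i$th vertex of a 6-cycle, and send the end of that leg to $p_i$. Using Lemma 2.1 one vertex at a time, extend this to a map that preserves parity of distances and does not increase them. The 6-cycle maps to a hexagon whose antipodal vertices are at distance three, contradicting (Q2). ∎

A *flat* is an isometrically embedded copy $F$ of the square tiling $\mathbb E^2_\square$. The *thick flat* $\operatorname{Thick}(F)$ is the full subcomplex spanned by all flats at finite Hausdorff distance from $F$.

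**Theorem 2.3** ([HM, Section 4]). *There is a retraction $\operatorname{Thick}(F)\to F$ such that two vertices are adjacent if and only if their images are adjacent.*

The fibers are the classes of vertices having the same neighbors in $\operatorname{Thick}(F)$. Hence they have diameter at most two, and the stabilizer of $\operatorname{Thick}(F)$ acts on $\mathbb E^2_\square$.

## 3. Width

**Definition 3.1.** The *width* of a pair of vertices is
$$w(p,q)=\tfrac12\max_{a,b\in X}\Big(d(p,q)+d(a,b)-\max\{d(p,a)+d(q,b),\ d(p,b)+d(q,a)\}\Big).$$

This is an integer between $0$ and $d(p,q)/2$, symmetric in $p$ and $q$. In $\mathbb E^2_\square$ it is the shorter side of the rectangle $I(p,q)$. The definition and the triangle inequality give:

- **(W1)** $(a|b)_p\ge\min\{(a|q)_p,(b|q)_p\}-w(p,q)$.
- **(W2)** $w(p,q')\ge w(p,q)-(p|q')_q$. In particular, $w$ is 1-Lipschitz in each variable.
- **(W3)** $\min\{(z|p)_a,(z|q)_a\}\le (p|q)_a+w(p,q)$.

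### 3.1. Splitting

The following is a metric counterpart of the shortcut ladders of [HM].

**Lemma 3.2.** *Let $pp'$ and $qq'$ be edges with $d(p,q)=d(p',q')=n$ and $d(p,q')=d(p',q)=n+1$. Then $w(p,q)\le1$.*

*Proof.* Otherwise there are $a,b$ with
$$n+d(a,b)\ge d(p,a)+d(q,b)+4,\qquad n+d(a,b)\ge d(p,b)+d(q,a)+4. \tag{3.1}$$
Take the vertices $p,a,q,q',b,p'$ in this cyclic order, and put
$$r_p=r_{p'}=(a|q)_p-1,\quad r_q=r_{q'}=(a|p)_q-1,\quad r_a=(p|q)_a,\quad r_b=d(a,b)-3-r_a.$$
By (3.1), $(a|q)_p\ge2$ and $(a|p)_q\ge2$. Adding the two inequalities in (3.1) and using $d(p,b)+d(b,q)\ge n$ gives $r_b\ge1$. We have
$$r_p+r_q=n-2,\qquad d(p,a)=r_p+r_a+1,\qquad d(q,a)=r_q+r_a+1.$$
Moreover, $r_p+r_b=n-d(q,a)+d(a,b)-4$ is at least $d(p,b)$ and has the same parity. The same holds for $r_q+r_b$ and $d(q,b)$. Since $p'$ and $q'$ are adjacent to $p$ and $q$, all the conditions of Lemma 2.2 hold, a contradiction. ∎

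**Proposition 3.3.** *Let $P,Q$ be connected subgraphs with $w(p,q)\ge2$ for all $p\in P$ and $q\in Q$. Then for all $p,p'\in P$ and $q,q'\in Q$,*
$$d(p,q)+d(p',q')=d(p,q')+d(p',q).$$

*Proof.* By summing along paths, we may assume that $pp'$ and $qq'$ are edges. If equality fails, we may exchange $q$ and $q'$ so that the left side is smaller. Distances change by $\pm1$ along edges, so we are then in the situation of Lemma 3.2. ∎

Write $z\sim_{p,r}z'$ if $d(\cdot,z)-d(\cdot,z')$ is constant on the ball $B(p,r)$.

**Lemma 3.4.**

1. *If $w(p,z)\ge(p|z')_z+r+2$, then $z\sim_{p,r}z'$.*
2. *If $z\sim_{p,r}z'$, then $\min\{r,(y|z)_p\}=\min\{r,(y|z')_p\}$ for every $y$.*

*Proof.* (1) Let $Q$ be a geodesic from $z$ to $z'$. Each $q\in Q$ has $(p|q)_z\le(p|z')_z$. By (W2), Proposition 3.3 applies to $B(p,r)$ and $Q$.

(2) Let $k=\min\{r,(y|z)_p\}$. By (Q1), some $m\in I(p,y)\cap I(p,z)$ has $d(p,m)=k$. Then $m\in I(p,z')$, so $(y|z')_p\ge k$. The claim follows by symmetry. ∎

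### 3.2. Chains

**Lemma 3.5** (Wide chains). *Let $k,r\ge0$ and $l\ge1$. Let $p_0,\dots,p_l$ satisfy $(p_{i-1}|p_{i+1})_{p_i}\le k$ and $w(p_i,p_{i+1})\ge2k+r+4$ for all $i$. Then $d(p_0,p_l)\ge l$, and every $z$ with $d(z,p_l)<l$ satisfies $z\sim_{p_0,r}p_1$.*

*Proof.* Put $U_j=\{z:(p_{j-1}|z)_{p_j}\le k\}$. If $z$ is within distance one of $U_{j+1}$, then $z\sim_{p_j,k+r+1}p_{j+1}$ by Lemma 3.4(1). For $j\ge1$, Lemma 3.4(2) then gives $z\in U_j$.

Since $p_l\in U_l$, it follows that $B(p_l,l-1)\subset U_1$. The case $j=0$ above gives the second claim. The first holds because $p_0\notin U_1$. ∎

The *bend* of a sequence at $p_i$ is $(p_{i-1}|p_{i+1})_{p_i}+w(p_{i-1},p_{i+1})$.

**Lemma 3.6** (Thin chains). *Let $p_0,\dots,p_l$ have all bends at most $\delta$, and suppose $L_i=d(p_i,p_{i+1})>2\delta$ for all $i$. For any $z$, put $f_i=d(z,p_i)$. Then there is $j$ such that*
$$f_i-f_{i+1}\ge L_i-2\delta\ \text{ for } i<j,\qquad f_{i+1}-f_i\ge L_i-2\delta\ \text{ for } i>j.$$
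*Moreover, $d(p_0,p_l)\ge\sum_i(L_i-2\delta)$.*

*Proof.* By (W3), for each $0<i<l$ either $f_{i-1}-f_i\ge L_{i-1}-2\delta$ or $f_{i+1}-f_i\ge L_i-2\delta$. Let $j$ be the first index with $f_j-f_{j+1}<L_j-2\delta$, or $j=l$ if there is none. By induction, the second alternative holds for every $i>j$. For the last claim take $z=p_0$, so that $j=0$. ∎

## 4. Elliptic Actions

In this section we prove Theorem C. After passing to a subgroup of index at most two, we assume that $G$ preserves the bipartition. Fix a finite symmetric generating set $S\ni1$, with word length $|\cdot|$. The asymptotic joint displacement (compare [BF]) is
$$\lambda=\lim_{n\to\infty}\tfrac1n\max_{g\in S^n}d(v,gv).$$
It is independent of $v$, and by subadditivity the limit is an infimum. We show that $\lambda>0$ yields a loxodromic element and that $\lambda=0$ yields bounded orbits.

### 4.1. Small displacement

**Lemma 4.1.** *Let $\ell\colon G\to2\mathbb N$ be symmetric and subadditive, with $\ell(1)=0$. Let $T\ni1$ be a finite symmetric subset of $G$, and let $e\ge4$ be even. If some vertex $v_1$ has $d(v_1,gv_1)\le\ell(g)+e$ for all $g\in T^8$, then some vertex $v$ has $d(v,gv)\le\ell(g)+e-2$ for all $g\in T$.*

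*Proof.* Put $c=e-2$, so that $2c\ge e$. Lemma 2.1 gives a vertex $v_2$ satisfying the constraints $(gv_1,\ell(g)+c)$ for $g\in T^4$. Then $d(v_2,gv_2)\le\ell(g)+2c$ for $g\in T^4$. A second application gives $v_3$ satisfying $(gv_i,\ell(g)+c)$ for $i=1,2$ and $g\in T^2$. Thus
$$d(gv_i,hv_j)\le\ell(g)+\ell(h)+c\qquad(i\ne j,\ \ g,h\in T),$$
and all these distances are even.

If no $v_i$ works, choose $g_i\in T$ with $d_i=d(v_i,g_iv_i)\ge\ell(g_i)+c+2$. Take the cyclic order $v_1,g_3v_3,v_2,g_1v_1,v_3,g_2v_2$. Assign $c/2-1$ to each $v_i$ and $d_i-2-c/2$ to $g_iv_i$. The bounds required in Lemma 2.2 are $c$ for $(v_i,v_j)$, $d_j-2$ for $(v_i,g_jv_j)$, and $d_i+d_j-c-2$ for $(g_iv_i,g_jv_j)$. All of them hold, a contradiction. ∎

**Corollary 4.2.** *For every $N$ there is a vertex $v$ with $d(v,gv)\le2\lceil\lambda|g|/2\rceil+2$ whenever $|g|\le N$.*

*Proof.* Put $\ell_\mu(g)=2\lceil\mu|g|/2\rceil$ and $T=S^N$. Choose $\mu>\lambda$ with $\ell_\mu\le\ell_\lambda+2$ on $T^8$. There is an even $e$ such that $\|g\|\le\ell_\mu(g)+e$ on all of $G$. Repeated use of Lemma 4.1 gives a vertex whose displacement is at most $\ell_\mu+2\le\ell_\lambda+4$ on $T^8$. Apply the lemma once more, with $\ell_\lambda$. ∎

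The next proof follows the general plan of [HO]: find a long geodesic word, and close it up at a repetition.

**Proposition 4.3.** *If $\lambda>0$, then $G$ contains a loxodromic element.*

*Proof.* Choose $m$ with $\lambda m\ge100$. Put $R=m(|S|^m+1)$ and $N=R(|S|^R+1)$. Take $v$ from Corollary 4.2, and choose $s_1,\dots,s_N\in S$ with $d(v,s_1\cdots s_Nv)\ge\lambda N$. Put $v_i=s_1\cdots s_iv$. The upper bound in Corollary 4.2, applied also to the complementary subwords, gives
$$\lambda(j-i)-8\le d(v_i,v_j)\le\lambda(j-i)+4\qquad(i\le j).$$
Hence $(v_i|v_k)_{v_j}\le8$ for $i\le j\le k$.

Suppose first that $w(v_i,v_{i+R})\ge20$ for all $i$. Cut the word into pieces $t_1,t_2,\dots$ of length $R$. There are $a<b$ with $t_a=t_b$; put $h=t_a\cdots t_{b-1}$. Any two consecutive pieces of the periodic word $hhh\cdots$ are consecutive in the original word. So Lemma 3.5, with $k=8$, shows that $h$ is loxodromic.

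Otherwise $w(v_i,v_{i+R})<20$ for some $i$. By (W2), all pairs among $v_i,\dots,v_{i+R}$ have width at most $35$. Cut this subword into pieces of length $m$ and close it up in the same way. The resulting periodic chain has bends at most $43$ and steps of length at least $92$. Lemma 3.6 gives a loxodromic element. ∎

### 4.2. Horoballs

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ for the rest of the paper. The phrase *almost all* refers to $\omega$.

Suppose that $\lambda=0$ and that $Gx$ is unbounded. We will reach a contradiction. By Corollary 4.2, there are vertices $x_n$ with $\operatorname{diam}(S^nx_n)\le2$. Then $R_n=d(x,x_n)\to\infty$, since otherwise $Gx$ would be bounded.

Let $X^*$ be the set of sequences $y=(y_n)$ with $\lim_\omega d(x,y_n)<\infty$, modulo equality for almost all $n$. With the limit metric, $X^*$ is a connected graph satisfying (Q1) and (Q2). It contains $X$ isometrically and equivariantly. Define the *height* of $y\in X^*$ by
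$$\beta(y)=\max_{g\in G}\ \lim_\omega\big(d(y_n,gx_n)-R_n\big).$$
The maximum exists because the limits differ by at most two. The function $\beta$ is $G$-invariant and changes by $\pm1$ along edges.

A *block* is a nonempty countable subset of $X^*$ of constant height and diameter at most two. Two blocks are *adjacent* if every vertex of one is adjacent to every vertex of the other. Property (Q2) holds for hexagons of blocks, as one sees by choosing a nonadjacent pair of vertices in each antipodal pair of blocks. Blocks whose heights differ by three are never adjacent.

Every block $A$, of height $t$ say, has a vertex *below* it, meaning a vertex of height $t-1$ adjacent to $A$. To see this, enumerate $A=\{a^1,a^2,\dots\}$ and $G=\{g_1,g_2,\dots\}$. For each $k$, the constraints $(a^i_n,1)$ and $(g_ix_n,R_n+t-1)$ with $i\le k$ are pairwise compatible for almost all $n$. Let $z_n$ satisfy them for the largest possible $k\le n$. Then $(z_n)$ is below $A$.

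**Lemma 4.4.** *Let $U_i,V_i,W_i$, $i\in\mathbb Z$, be blocks of heights $t+2,t+1,t$. Suppose that $U_i$ and $W_i$ are adjacent to $V_i$ and $V_{i+1}$, and that $W_i$ is adjacent to neither $V_{i-1}$ nor $V_{i+2}$. Then $d(W_0,W_n)\ge2n-6$.*

*Proof.* The set $W_{i-1}\cup W_{i+1}$ is not a block. Indeed, a vertex $z$ below it would give a hexagon $U_i,V_i,W_{i-1},z,W_{i+1},V_{i+1}$ without a diagonal.

Choose $z^1_i$ below the block $W_i\cup W_{i+1}$. The three rows $V_{i+1},W_i,z^1_i$ again satisfy the hypotheses. Iterating, we obtain vertices $z^j_i$ such that $z^{j+1}_i$ is below $\{z^j_i,z^j_{i+1}\}$ and $d(z^j_{i-1},z^j_{i+1})=4$. The vertices $z^1_{i+2}$ and $z^5_i$ show that $w(z^3_i,z^3_{i+2})\ge2$.

We claim that $d(z^3_i,z^3_{i+3})=6$. Suppose this fails, say for $i=0$. Lemma 2.1 gives $y$ adjacent to $z^2_2$ and $z^4_1$, and within distance two of $z^3_0$ and $z^3_3$. Let $y'$ be below $\{y,z^3_0\}$. The only possible diagonal of the hexagon $z^1_2,z^2_1,z^3_0,y',y,z^2_2$ joins $y$ to $z^2_1$. By symmetry $y$ is also adjacent to $z^2_3$, contradicting $d(z^2_1,z^2_3)=4$.

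Now consider the path $\dots,z^3_i,z^4_i,z^3_{i+1},\dots$. Suppose it has a minimal non-geodesic subpath $p',p,\dots,q,q'$. Then $w(p,q)\le1$ by Lemma 3.2. By the claim, the part from $p$ to $q$ contains a segment from some $z^3_i$ to $z^3_{i+2}$, so $w(p,q)\ge2$ by (W2). Hence the path is geodesic. Finally, $z^3_i$ is within distance three of every vertex of $W_i$. ∎

We next construct a descending sequence of blocks, similar to the directed geodesics of [JS]. Let $u=x_2$, and let $v$ be below the block $S^2u$. Then $u$ is adjacent to $S^2v$. Put $C_0=Sv$. Given $C_k$, choose $z$ below it, and let $C_{k+1}$ be the set of vertices of $Gz$ adjacent to $C_k$. Write $g[k]=gC_k$.

For $k\ge1$, define a left-invariant preorder on $G$ by
$$g\le_k h\iff\begin{cases}g[k]\subset h[k],&k\text{ odd},\\ g[k]\supset h[k],&k\text{ even}.\end{cases}$$
By construction, $g\le_kh$ implies $g\le_{k+1}h$. For $k$ odd and $j=k\pm1$,
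$$g[k]\text{ is adjacent to }h[j]\iff g\le_{\max\{j,k\}}h. \tag{4.1}$$

**Lemma 4.5.** *Every $s\in S$ is comparable with $1$ under $\le_1$.*

*Proof.* Suppose $y_1\in C_1\setminus sC_1$ and $y_2\in sC_1\setminus C_1$. There are $v_1\in Sv$ not adjacent to $y_2$ and $v_2\in sSv$ not adjacent to $y_1$. Both $y_i$ are adjacent to $v$, so some $z$ is below $\{y_1,y_2\}$. The hexagon $u,v_1,y_1,z,y_2,v_2$ has no diagonal. ∎

**Lemma 4.6.** *There are $f_1,f_2\le_1f$ with $f_1,f_2$ incomparable under $\le_2$. There are also $e\le_2e_1,e_2$ with $e_1,e_2$ incomparable under $\le_3$.*

*Proof.* We prove the first statement. The second follows by increasing all block and preorder indices by one and reversing the preorders. Write $\le$ for $\le_1$ and $\le'$ for $\le_2$. Suppose that any two elements with a common $\le$-upper bound are $\le'$-comparable.

The block $C_2$ is not $G$-invariant, because orbits are unbounded. So by Lemma 4.5 there is $t\le1$ with $1\not\le't$. Write $g\sqsubseteq g'$ if there is $z\le g$ such that
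$$h\le g\ \text{ and }\ h\le'z\quad\Longrightarrow\quad h\le g'.$$
Note that such a *witness* $z$ satisfies $z\le g'$. We make three observations.

(a) *If $g,g'$ have a common $\le$-lower bound $e$, then $g\sqsubseteq g'$ or $g'\sqsubseteq g$.* Put $z=et$, so that $z\le e$ and $e\not\le'z$. If $z$ witnesses neither relation, there are $h,h'\le'z$ with $h\le g$, $h\not\le g'$, $h'\le g'$ and $h'\not\le g$. By (4.1), the hexagon $g[0],e[1],g'[0],h'[1],z[2],h[1]$ has no diagonal.

(b) *If $g\sqsubseteq g'$ and $g\sqsubseteq g''$, then $g',g''$ have a common $\le$-lower bound.* The two witnesses are $\le'$-comparable, and the smaller one is such a bound.

(c) *If $g\sqsubseteq g'$ and $h\le g$, then some $h'\le g'$ has $h'\le'h$.* Take the $\le'$-smaller of $h$ and the witness.

Given $g\in G$, take a shortest sequence $1=g_0,\dots,g_n=g$ in which consecutive terms have a common $\le$-lower bound. Such sequences exist by Lemma 4.5. By (a), (b) and minimality, there is $p$ with
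$$g_0\sqsubseteq\dots\sqsubseteq g_p\sqsupseteq\dots\sqsupseteq g_n.$$
By (c), there are $h,h'\le g_p$ with $h\le'1$ and $h'\le'g$. Then $1[2],h[1],g_p[0],h'[1],g[2]$ is a path of blocks. Hence $d(C_2,gC_2)\le4$ for all $g$, contradicting unboundedness. ∎

**Proposition 4.7.** *If $\lambda=0$, then $G$ has bounded orbits.*

*Proof.* We continue the argument by contradiction, with the elements given by Lemma 4.6. The elements $f_1,f_2$ have no common $\le_3$-lower bound $g$, since the hexagon $f[0],f_1[1],f_1[2],g[3],f_2[2],f_2[1]$ would have no diagonal. In the same way, $e_1,e_2$ have no common $\le_4$-upper bound.

Put $h=e_2f_1^{-1}f_2e_1^{-1}$ and
$$q_i=h^ie,\qquad a_i=h^ie_1,\qquad b_i=h^ie_2,\qquad p_i=h^ie_2f_1^{-1}f.$$
Then $(q_i,a_i,b_i)$ is a translate of $(e,e_1,e_2)$, and $(p_i,b_i,a_{i+1})$ is a translate of $(f,f_1,f_2)$. In particular $q_{i+1}\le_2p_i$ and $q_{i+1}\le_2p_{i+1}$.

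Suppose $q_{i+1}\le_3p_{i-1}$. A diagonal of the hexagon
$$q_i[1],\ p_{i-1}[2],\ q_{i+1}[3],\ p_i[4],\ b_i[3],\ b_i[2]$$
gives $b_i\le_3p_{i-1}$ or $q_{i+1}\le_3b_i$. The first makes $p_{i-1}$ a common upper bound of $a_i,b_i$. The second makes $q_{i+1}$ a common lower bound of $b_i,a_{i+1}$. Both were excluded above. So $q_{i+1}\not\le_3p_{i-1}$, and symmetrically $q_{i+1}\not\le_3p_{i+2}$.

Lemma 4.4 now applies to $U_i=q_{i+1}[1]$, $V_i=p_i[2]$ and $W_i=q_{i+1}[3]$. Since $W_n=h^nW_0$, it gives $\tau(h)\ge2$. This contradicts $\lambda=0$. ∎

Propositions 4.3 and 4.7 prove Theorem C. From now on, $G$ need not preserve the bipartition.

## 5. Loxodromic Elements

### 5.1. Axes

**Proposition 5.1.** *If $g$ is loxodromic, then $\|g^n\|-n\tau(g)$ is bounded for $n\ge0$.*

*Proof.* Put $a_n=\|g^n\|$, $e_n=a_n-n\tau(g)\ge0$ and $W=2a_1+2$. Call $n$ *narrow* if $w(x,g^nx)<W$. If $n$ is not narrow, apply Proposition 3.3 to the balls of radius $a_1$ about $x$ and $g^nx$. This gives $a_{n-1}+a_{n+1}=2a_n$.

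Suppose $(e_n)$ is unbounded. It is sublinear, so it is not eventually affine, and there are infinitely many narrow integers. It is affine between consecutive narrow integers. Hence there are narrow $n$ with $e_n$ arbitrarily large and $e_n\ge e_i$ for all $i\le n$.

Fix $m$ with $m\tau(g)>2W$. For large such $n$, both $a_n-a_{n-m}$ and $a_n-a_m$ exceed $2W$. So Lemma 3.6 applies to $x,g^mx,g^nx,g^{n+m}x,g^{2n}x,\dots$, with $\delta=\frac12(a_m+a_{n-m}-a_n)+W$. It gives
$$n\tau(g)\ge2a_n-a_m-a_{n-m}-4W.$$
Therefore $e_n\le e_m+4W$, a contradiction. ∎

Put $\gamma_n=g^nx$. The products $(\gamma_i|\gamma_k)_{\gamma_j}$ with $i\le j\le k$ are uniformly bounded. By (W2), $w(x,\gamma_n)$ either tends to infinity or is bounded. We call $g$ *regular* in the first case and *singular* in the second.

If $g$ is regular, Lemma 3.4 shows that for each $r$ we have $\gamma_n\sim_{x,r}\gamma_{n'}$ for all large $n,n'$. If $g$ is singular, (W3) gives a constant $C_0$ with
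$$\min\{(z|\gamma_i)_{\gamma_j},(z|\gamma_k)_{\gamma_j}\}\le C_0\qquad(z\in X,\ i\le j\le k). \tag{5.1}$$

### 5.2. Directions

**Definition 5.2.** A *direction* is a sequence $\xi=(\xi_n)$ of vertices with $\lim_\omega d(x,\xi_n)=\infty$. It is *regular* if $\lim_\omega w(x,\xi_n)=\infty$, and *singular* otherwise. Directions $\xi,\eta$ *meet* if $\lim_\omega(\xi_n|\eta_n)_x=\infty$. They are *equivalent*, written $\xi\equiv\eta$, if for each $r$ we have $\xi_n\sim_{x,r}\eta_n$ for almost all $n$.

These notions are invariant under automorphisms. A loxodromic element has two *ends* $\gamma^\pm=(\gamma_{\pm n})$, and they do not meet.

**Lemma 5.3.**

1. *Equivalent directions meet the same directions. If $\xi$ is regular and $\lim_\omega(x|\eta_n)_{\xi_n}<\infty$, then $\eta$ is regular and $\eta\equiv\xi$.*
2. *Two directions that meet a common singular direction meet each other.*
3. *Suppose $\zeta,\zeta'$ meet each other, and both meet $\xi$ and $\xi'$. If $\xi,\xi'$ do not meet, then $\zeta\equiv\zeta'$.*
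4. *If $\lim_\omega(\xi_n|\gamma_{m_n})_x=\infty$ for some $m_n\ge0$, then $\xi$ meets $\gamma^+$.*

*Proof.* Part (1) follows from Lemma 3.4 and (W2), and part (2) from (W1). For (4), the direction $(\gamma_{m_n})$ is equivalent to $\gamma^+$ if $g$ is regular. If $g$ is singular, it is singular and meets $\gamma^+$. Apply (1) or (2).

For (3), let $C=\lim_\omega(\xi_n|\xi'_n)_x$ and fix $k\ge C+2$. For almost all $n$, the other five Gromov products at $x$ are at least $2k$. Lemma 2.1 gives a vertex $a$ at distance $k$ from $x$ in $I(x,\xi_n)\cap I(x,\zeta_n)\cap I(x,\zeta'_n)$. It gives a similar vertex $b$ for $\xi'_n$, and $(a|b)_x\le C$ by (2.1).

Choose $c$ satisfying the constraints
$$(a,k),\quad(b,k),\quad(\zeta_n,d(x,\zeta_n)-2k),\quad(\zeta'_n,d(x,\zeta'_n)-2k).$$
Then $c\in I(x,\zeta_n)\cap I(x,\zeta'_n)$ and $a,b\in I(x,c)$. By (W1), $w(x,c)\ge k-C$. Lemma 3.4(1) gives $\zeta_n\sim_{x,r}c\sim_{x,r}\zeta'_n$ for $r=k-C-2$. ∎

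### 5.3. Ping-pong

For a sequence $c=(c_n)$ in $G$, put $c^\pm=(c_n^{\pm1}x)$. Call $c$ *wide* if $c^+$, and hence $c^-$, is a regular direction. By Lemma 5.3(1), for fixed $u,v\in G$ the sequence $ucv$ is then wide, with $(ucv)^+\equiv uc^+$ and $(ucv)^-\equiv v^{-1}c^-$.

**Lemma 5.4.** *Let $a,b$ be wide sequences.*

1. *If $a^-$ does not meet $b^+$, then $ab$ is wide, $(ab)^+\equiv a^+$ and $(ab)^-\equiv b^-$.*
2. *If $a^-$ does not meet $a^+$, then $a_n$ is loxodromic for almost all $n$.*
3. *If $a^+\not\equiv b^+$, and neither of them meets $a^-$ or $b^-$, then $a_n,b_n$ generate an undistorted free semigroup for almost all $n$.*

*Proof.* Part (1) follows from Lemma 5.3(1), and part (2) from Lemma 3.5.

For (3), there are $k,r$ such that, for almost all $n$, we have $a_nx\not\sim_{x,r}b_nx$ and the prefixes of every positive word give a chain as in Lemma 3.5. Let $u$ begin with $a_n$ and $u'$ with $b_n$. Then $u'x\sim_{x,r}b_nx$, so $u'x\not\sim_{x,r}a_nx$, and hence $d(ux,u'x)\ge|u|$. Symmetrically $d(ux,u'x)\ge|u'|$. Lemma 3.5 also gives $d(x,ux)\ge|u|$. ∎

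Fix a loxodromic $g\in G$, and call all translates of $\gamma^\pm$ *ends*.

- If $g$ is regular, two ends are *equal* if they are equivalent, and *linked* if they meet.
- If $g$ is singular, two ends are *equal* if they meet, and *linked* if some direction meets both.

By Lemma 5.3, equality is an equivalence relation and respects linking. Ends that are not linked are *opposite*. The ends $\gamma^+$ and $\gamma^-$ are opposite; for singular $g$ this follows from (5.1).

**Lemma 5.5.** *If $\sigma,\sigma'$ are distinct linked ends, then any two ends linked to both of them are linked to each other.*

*Proof.* For regular $g$ this is Lemma 5.3(3). Let $g$ be singular, and let $\zeta$ meet $\sigma$ and $\sigma'$. It suffices to show that $\zeta$ meets every end $\rho$ linked to both.

Let $\eta$ meet $\rho$ and $\sigma$, and let $\eta'$ meet $\rho$ and $\sigma'$. By Lemma 5.3(2), the directions $\zeta,\eta,\eta'$ meet pairwise. If $\rho$ does not meet $\zeta$, then $\eta\equiv\eta'$ by Lemma 5.3(3). So $\eta$ meets both $\sigma$ and $\sigma'$, and the same lemma gives $\eta\equiv\zeta$. Thus $\zeta$ meets $\rho$ after all. ∎

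**Lemma 5.6.** *If $g$ is singular and $\sigma,\sigma'$ are opposite ends, then $(\sigma_n|\sigma'_n)_x+w(\sigma_n,\sigma'_n)$ has finite $\omega$-limit.*

*Proof.* All products are based at $x$. Since no direction meets both ends, there is $C$ such that, for almost all $n$, every vertex $z$ has $\min\{(z|\sigma_n),(z|\sigma'_n)\}\le C$. Taking $z=\sigma_n$ bounds $(\sigma_n|\sigma'_n)$.

Suppose $w=w(\sigma_n,\sigma'_n)>2C$. Vertices $a,b$ realizing this width satisfy
$$(\sigma_n|a)+(\sigma'_n|b)\ge w+(a|b),\qquad(\sigma_n|b)+(\sigma'_n|a)\ge w+(a|b).$$
By symmetry assume $(\sigma'_n|a)\le C$. Then $(\sigma_n|b)\ge w-C+(a|b)>C$. Hence $(\sigma'_n|b)\le C$, and so $(\sigma_n|a)\ge w-C+(a|b)$. Now (W1) gives $w\le C+w(x,\sigma_n)$, which is bounded. ∎

**Proposition 5.7.** *Let $h_1,\dots,h_s\in G$, and let $\epsilon_0,\dots,\epsilon_s$ be signs with $\epsilon_0=\epsilon_s=+$. Suppose that $h_i\gamma^{\epsilon_i}$ is opposite to $\gamma^{-\epsilon_{i-1}}$ for each $i\ge1$, and that $h_1\gamma^{\epsilon_1}$ is distinct from $\gamma^+$. Then for some $n$, the elements $g^n$ and $b_n=h_1g^{\epsilon_1n}\cdots h_sg^{\epsilon_sn}$ generate an undistorted free semigroup.*

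*Proof.* If $g$ is regular, Lemma 5.4(1) shows that $b$ is wide, with $b^+\equiv h_1\gamma^{\epsilon_1}$ and $b^-\equiv\gamma^-$. Apply Lemma 5.4(3).

Let $g$ be singular. Take $n=100m$, and expand each positive word in $g^n,b_n$ into the letters $g^{\pm m}$ and $h_ig^{\epsilon_im}$. Its prefixes give a chain $x=p_0,p_1,\dots$. By Lemma 5.6 and Proposition 5.1, there is $\delta\ge1$ such that, for almost all $m$, all bends are at most $\delta$ and all steps have length within $\delta$ of $L=m\tau(g)$. Take $L\ge300\delta$, divide the metric by $L$, and put $\theta=1/100$. By Lemma 3.6,
$$(1-\theta)|i-j|\le d(p_i,p_j)\le(1+\theta)|i-j|. \tag{5.2}$$
Moreover, for each finite chain and each vertex $z$, there is $j$ with
$$d(z,p_i)\ge d(z,p_j)+(1-\theta)|i-j|-1\quad\text{for all }i. \tag{5.3}$$

Let $(p_i)$ and $(p'_i)$ come from words beginning with $g^n$ and $b_n$ respectively. We claim that $d(p_i,p'_i)\ge i$ whenever both are defined. For $1\le i\le100$ we have $p_i=\gamma_{im}$ and $p'_i=h_1\gamma_{\epsilon_1im}$. The corresponding ends do not meet. So by (2.1), the unscaled products $(p_i|p'_i)_x$ are bounded independently of $m$. The claim therefore holds for $i\le100$ once $m$ is large.

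Suppose $i>100$ is the least counterexample. Then $(p_i|p'_i)_x\ge0.49\,i$. By (Q1), there is $z\in I(x,p_i)\cap I(x,p'_i)$ with $|d(x,z)-i/3|\le1$. Apply (5.3) to the chain $p_0,\dots,p_i$ at its two endpoints. Together with (5.2), this gives $d(z,p_j)\le\theta i+1$, and hence $|j-i/3|\le2\theta i+2$.

With $k=\lceil i/3\rceil$, it follows that $d(z,p_k)\le4\theta i+5$. The same holds for $p'_k$. Thus $d(p_k,p'_k)\le8\theta i+10<k$, contradicting minimality.

For $l\ge l'$, the claim and (5.2) give
$$d(p_l,p'_{l'})\ge\max\{l'-(1+\theta)(l-l'),\ (1-\theta)l-(1+\theta)l'\}\ge l/5.$$
The case $l'\ge l$ is symmetric. ∎

**Theorem 5.8.** *If $G$ contains no undistorted free semigroup, then a finite-index subgroup of $G$ containing $g$ fixes both ends of $g$.*

*Proof.* By Proposition 5.7 with $s=1$, every end in $G\gamma^+$ other than $\gamma^+$ is linked to $\gamma^-$. The same holds with the signs reversed. In particular, $\gamma^+$ and $\gamma^-$ have the same stabilizer. Suppose it has infinite index.

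No three distinct ends in $G\gamma^+$ are pairwise linked. Indeed, we may assume that one of them is $\gamma^+$. The other two are then linked to $\gamma^-$, and Lemma 5.5 would link $\gamma^+$ to $\gamma^-$. By Ramsey's theorem, $G\gamma^+$ contains three pairwise opposite ends. So does $G\gamma^-$.

Hence there are $u,v\in G$ such that $u\gamma^+$ is opposite to $\gamma^+$, and $v\gamma^-$ is opposite to $\gamma^-$ and distinct from $\gamma^+$. Proposition 5.7 applies to $b_n=vg^{-n}ug^n$, a contradiction. ∎

## 6. Groups Fixing Two Directions

Throughout this section, $H$ is a finitely generated group acting on $X$ with no undistorted free semigroup, and $S$ is a finite symmetric generating set.

A direction $\xi$ defines a 1-Lipschitz function
$$\beta_\xi(y)=\lim_\omega\big(d(y,\xi_n)-d(x,\xi_n)\big),$$
which depends only on its equivalence class. If $H$ fixes this class, then $\chi_\xi(h)=\beta_\xi(hx)$ is a homomorphism to $\mathbb Z$. It satisfies $\beta_\xi(hy)=\beta_\xi(y)+\chi_\xi(h)$ and $|\chi_\xi(h)|\le\tau(h)$.

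**Proposition 6.1.** *Suppose $H$ fixes the classes of two directions $\xi,\xi'$ that do not meet. Then $\chi_{\xi'}=-\chi_\xi$. Let $K=\ker\chi_\xi$.*

1. *If $Kx$ is bounded, then $Hx$ is at finite Hausdorff distance from $\langle g\rangle x$ for every loxodromic $g\in H$.*
2. *If $Kx$ is unbounded, then $K$ contains a regular loxodromic element.*

*Proof.* Let $C=\lim_\omega(\xi_n|\xi'_n)_x$. Then $\beta_\xi+\beta_{\xi'}\ge-2C$, so $\chi_\xi+\chi_{\xi'}=0$. Part (1) holds because $\langle g\rangle K$ has finite index in $H$.

For each $k\in K$ and almost all $m$,
$$(kx|\xi_m)_x=(kx|\xi'_m)_x=\|k\|/2. \tag{6.1}$$
By (W1), $w(x,kx)\ge\|k\|/2-C$. So every loxodromic element of $K$ is regular, and every sequence in $K$ with $\lim_\omega\|k_n\|=\infty$ is wide. Suppose that $Kx$ is unbounded but $K$ has no loxodromic element.

Let $k,k'$ be wide sequences in $K$. By (6.1), for suitable $m_n$ both $k^+$ and $k'^+$ meet the directions $(\xi_{m_n})$ and $(\xi'_{m_n})$, which do not meet each other. By Lemma 5.3(3), $k^+$ and $k'^+$ are equivalent as soon as they meet. Lemma 5.4(2) now gives $k^+\equiv k^-$ for every wide sequence in $K$.

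If $k^-$ did not meet $k'^+$, Lemma 5.4(1) would give
$$k^-\equiv(kk')^+\equiv(kk')^-\equiv k'^+,$$
which is absurd. So all the directions $k^+$ lie in one class $\eta$. It is fixed by $H$, because $K$ is normal. Put $\chi=\chi_\eta$. This homomorphism vanishes on $K$.

For each finite $F\subset H$ there is $R(F)\ge1$ such that
$$\|s^{-1}kt\|=\|k\|+\chi(s)+\chi(t)\qquad(s,t\in F,\ k\in K,\ \|k\|\ge R(F)). \tag{6.2}$$
Indeed, uniqueness of $\eta$ gives $d(sx,k^{\pm1}x)=\|k\|+\chi(s)$ for all $s\in F$ once $\|k\|$ is large. Proposition 3.3 gives $d(sx,ktx)=d(sx,kx)+d(x,ktx)-\|k\|$.

*Suppose $\chi=0$.* Since $H/K$ is cyclic, $K$ is the normal closure of a finite symmetric set $\Sigma$. Let $F=S\cup\Sigma\cup\{1\}$. By (6.2), the nonempty set $\{k\in K:\|k\|\ge R(F)\}$ is invariant under conjugation by $H$ and under right multiplication by $\Sigma$. It is therefore all of $K$. This is absurd, since it omits $1$.

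*Suppose $\chi(t)>0$ for some $t\in H$.* Choose $k\in K$ with $\|k\|\ge R(\{t\})$. By (6.2), $\|t^{-N}kt^N\|=\|k\|+2N\chi(t)$ for $N\ge0$. Choose $N\ge1$ so that this is at least $R(\{1,t,k\})$, and put $a=t^N$ and $b=kt^N$.

Let $u,u'$ be positive words of equal length with different first letters. Appending a letter to each replaces $\kappa=u^{-1}u'\in K$ by $t^{-N}(s^{-1}\kappa s')t^N$, with $s,s'\in\{1,k\}$. By (6.2) and induction, $d(ux,u'x)\ge2N\chi(t)|u|$. For words of arbitrary lengths $l\ge l'$ with no common first letter, we get
$$d(ux,u'x)\ge\max\big\{N\chi(t)(l-l'),\ \ 2N\chi(t)l'-(l-l')\max\{\|a\|,\|b\|\}\big\},$$
where the first term comes from $\beta_\eta$. Thus $a,b$ generate an undistorted free semigroup, a contradiction. ∎

**Proposition 6.2.** *Suppose $H$ has no regular loxodromic element and fixes both ends of a singular loxodromic $g\in H$. Then the action of $H$ is lineal.*

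*Proof.* Put $\tau=\tau(g)$ and $D(h)=d(x,h\langle g\rangle x)$. We must show that $D$ is bounded. Suppose not. Below, $C$ is a large constant depending only on $g$ and $x$.

*Step 1: estimates.* Let $h\in H$. The products $(h\gamma_N|\gamma_N)_x$ and $(h\gamma_{-N}|\gamma_{-N})_x$ tend to infinity along $\omega$. By (2.1) and Proposition 5.1, they tend to infinity in the ordinary sense. Hence (5.1) gives
$$(h\gamma_{-N}|\gamma_N)_x\le C\quad\text{for large }N. \tag{6.3}$$

Call $h$ *reduced* if $(x|h\gamma_{\pm N})_{hx}\le C$ for large $N$. Every coset $h\langle g\rangle$ contains a reduced element. To see this, put $f(j)=\limsup_N(h^{-1}x|\gamma_N)_{\gamma_j}$. Then $f(j)\to\infty$ as $j\to-\infty$, while $f(j)\le C_0$ for large $j$ by (5.1). If $f(j)\le C_0<f(j-1)$, then (5.1) shows that $hg^j$ is reduced.

It follows that $(h\gamma_N|h\gamma_{-N})_x\ge D(h)-2C$ for every $h$ and large $N$. Applying (W1) with $a=\gamma_N$ and $b=h\gamma_{-N}$ gives
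$$w(x,h\gamma_N)\ge D(h)-3C\quad\text{for large }N.$$

Call a wide sequence $c$ in $H$ *positive* if $c^+$ meets $\gamma^+$ and $c^-$ meets $\gamma^-$. If $D(h_n)\to\infty$ and each $N_n$ is large enough, then $(h_ng^{N_n})$ is positive, by the last estimate and Lemma 5.3(4). If $c$ is positive and $u,v\in H$, then $ucv$ is positive by Lemma 5.3(2).

*Step 2: all positive sequences $c$ have equivalent $c^+$.* Let $c,c',c''$ be positive. The directions $c^+$ and $c'^+$ meet, by Lemma 5.3(2). The direction $c''^-$ does not meet $\gamma^+$, by (5.1). So Lemma 5.3(3) shows:

> If $c''^-$ meets both $c^+$ and $c'^+$, then $c^+\equiv c'^+$.

The same holds with the signs reversed.

Suppose $c^+\not\equiv c'^+$. We claim that there is a positive sequence $e$ such that $e^+$ and $e^-$ do not meet. If neither $c$ nor $c'$ works, then $c^-$ does not meet $c'^+$, and $c'^-$ does not meet $c^+$. So $e=cc'$ works, by Lemma 5.4(1).

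If $He^+$ contained three classes, then two of them, $t_1e^+$ and $t_2e^+$, would not meet $e^-$. Lemma 5.4(3) applied to $t_1e$ and $t_2e$ would give an undistorted free semigroup. So $He^+$ consists of at most two classes, and likewise $He^-$. Thus Proposition 6.1 applies to a finite-index subgroup of $H$. Its second case is excluded by hypothesis, and its first makes $D$ bounded. This contradiction completes Step 2.

*Step 3: conclusion.* The common class $\alpha$ of the directions $c^+$ is fixed by $H$. Put $\chi=\chi_\alpha$. Since $\alpha$ meets $\gamma^+$, (W1) gives $\beta_\alpha(\gamma_m)=-m\tau+O(1)$ for $m\ge0$. So $\chi(g)=-\tau$.

There is $R>0$ such that $D(h)\ge R$ implies
$$d(sx,h\gamma_N)=d(x,h\gamma_N)+\chi(s)\qquad\text{for all }s\in S\text{ and all large }N.$$
Otherwise Step 1 would give a positive sequence contradicting Step 2. Define
$$E(h)=\chi(h)+\limsup_N\big(d(x,h\gamma_N)-N\tau\big).$$
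Then $E(s^{-1}h)=E(h)$ whenever $D(h)\ge R$ and $s\in S$.

If $D(h)<R$, choose $j$ with $d(x,h\gamma_j)<R$. Then $\chi(h)-j\tau=\beta_\alpha(h\gamma_j)\le R$, so $E(h)\le2R+C$ by Proposition 5.1. Every element is joined to $1$ by left multiplications by $S$, and $D(1)=0$. Hence $E\le2R+C$ on all of $H$.

Finally, let $h$ be reduced. By (2.1) and (6.3), $(hx|\gamma_N)_x\le2C$ for large $N$. Therefore
$$d(x,h\gamma_N)\ge\|h\|+N\tau-2C,\qquad d(x,h^{-1}\gamma_N)\ge\|h\|+N\tau-4C.$$
So $E(h)+E(h^{-1})\ge2D(h)-6C$. As $D$ is constant on cosets of $\langle g\rangle$, it is bounded, a contradiction. ∎

## 7. The Flat Torus Theorem

**Proposition 7.1.** *Let $g,g'$ be regular loxodromic elements such that each of the ends $\gamma^\pm$ of $g$ meets each of the ends $\gamma'^\pm$ of $g'$. Suppose that a group $H$ fixes all four ends, and that $(\chi_{\gamma^+},\chi_{\gamma'^+})\colon H\to\mathbb Z^2$ has image of finite index. Then $Hx$ is at finite Hausdorff distance from a flat.*

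*Proof.* Write $\beta_1^\pm=\beta_{\gamma^\pm}$ and $\beta_2^\pm=\beta_{\gamma'^\pm}$. On any given ball, $\beta_1^\pm=d(\cdot,\gamma_{\pm n})-d(x,\gamma_{\pm n})$ for all large $n$, and similarly for $\beta_2^\pm$. Each function $\beta_k^++\beta_k^-$ is bounded below. Let $m_k$ be its minimum, an even integer.

Identify the vertices of $\mathbb E^2_\square$ with $\{(i,j)\in\mathbb Z^2:i\equiv j\bmod2\}$, with the sup metric. We define $F(i,j)$ one vertex at a time, so that $F$ does not increase distances, $d(x,F(i,j))\equiv i\pmod 2$, and at $F(i,j)$
$$\beta_1^+\le i,\qquad\beta_1^-\le m_1-i,\qquad\beta_2^+\le j,\qquad\beta_2^-\le m_2-j. \tag{7.1}$$
To define $F(u)$ for $u=(i,j)$, take a large $R\equiv i\pmod2$ and then a large $n$. Impose the following constraints:

- $(x,R)$, and $(F(u'),d(u,u'))$ for each earlier vertex $u'$;
- the four constraints centered at $\gamma_{\pm n},\gamma'_{\pm n}$ that express (7.1) on $B(x,R)$.

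The two constraints for the ends of $g$ are compatible by the definition of $m_1$, and likewise for $g'$. A constraint for $g$ is compatible with one for $g'$ for almost all $n$, since the ends meet. The remaining pairs are compatible by induction and the choice of $R$. Lemma 2.1 gives $F(u)$.

By the definition of the $m_k$, equality holds in (7.1). Since $\beta_1^+$ and $\beta_2^+$ are 1-Lipschitz, $F$ is an isometric embedding. All 4-cycles in a quadric complex bound squares [Hod], so $F$ is a flat.

Next, any set on which all four functions are bounded is a bounded set. Otherwise it contains a direction $\zeta$, which meets all four ends by Lemma 5.3(4). Since $\gamma^+$ and $\gamma^-$ do not meet, Lemma 5.3(3) gives $\gamma'^+\equiv\zeta\equiv\gamma'^-$, a contradiction.

Now suppose $(\chi_{\gamma^+}(h),\chi_{\gamma'^+}(h))$ is within bounded distance of $u$. Then all four functions are bounded at $h^{-1}F(u)$, so $d(hx,F(u))$ is bounded. Every $h$ has such a $u$, and every $u$ has such an $h$. ∎

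*Proof of Theorem A.* Suppose that $Gx$ is unbounded and that (4) fails. By Theorem C, $G$ contains a loxodromic element $g$. Choose it to be regular if possible. By Theorem 5.8, a finite-index subgroup $H\ni g$ fixes its ends.

If $g$ is singular, the action is lineal by Proposition 6.2. If $g$ is regular, apply Proposition 6.1 to $\gamma^\pm$. Either the action is lineal, or $\ker\chi_{\gamma^+}$ contains a regular loxodromic element $g'$.

In the latter case, each end of $g'$ meets each end of $g$, by (6.1) and Lemma 5.3(4). By Theorem 5.8, a finite-index subgroup fixes all four ends. We have $\chi_{\gamma^+}(g)\ne0$, $\chi_{\gamma^+}(g')=0$ and $\chi_{\gamma'^+}(g')\ne0$, so Proposition 7.1 applies to this subgroup. Hence $Gx$ is at finite Hausdorff distance from a flat $F$. Every translate of $F$ is then at finite Hausdorff distance from $F$. So $G$ stabilizes $\operatorname{Thick}(F)$, and it acts coboundedly by Theorem 2.3.

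It remains to show that the cases are exclusive. In cases (1), (2) and (3), the orbit is quasi-isometric to a point, a line and a plane respectively. In each of them there is $\rho$ such that $Gx\cap B(x,l)$ is covered by $O(l^2)$ balls of radius $\rho$. In case (4), given $\rho$, fix a large $M$. The $2^l$ points $ua^Mx$ with $|u|=l$ lie within $O(l)$ of $x$ and are pairwise more than $2\rho$ apart. ∎

*Proof of Theorem B.* If $G$ has no free subsemigroup of rank two, case (4) is excluded. For virtually polycyclic $G$ we use induction on the Hirsch length. Cases (1)–(3) pass from a finite-index subgroup to $G$, so we may assume $G=N\rtimes\langle t\rangle$ with $N$ polycyclic of smaller Hirsch length.

A word of length $l$ in two fixed elements lies in a coset $t^jN$ with $|j|=O(l)$, and it moves $x$ by $O(l)$. By induction, the action of $N$ is elliptic, lineal or planar. So the images of $x$ under these words are covered by $O(l^3)$ balls of a fixed radius. The count in the previous proof excludes case (4).

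Suppose the action is metrically proper. Then $G$ is finite in the elliptic case and virtually cyclic in the lineal case. In the planar case, Theorem 2.3 gives a cocompact action on $\mathbb E^2_\square$ with finite kernel, so $G$ is virtually $\mathbb Z^2$. ∎

The first case of the next corollary is the main theorem of [HM].

**Corollary 7.2.** *Let a non-cyclic free abelian group $G$ act on a quadric complex $X$. Suppose that either the action is metrically proper, or it is free on vertices and $X$ contains no $K_{n,n}$ for some $n$. Then $G\cong\mathbb Z^2$ and $G$ stabilizes a flat.*

*Proof.* In the second case, suppose that $g\ne1$ preserves the bipartition and $\tau(g)\le1/(8n)$. By Corollary 4.2 applied to $\langle g\rangle$, some vertex is moved at most four by each $g^i$ with $|i|\le16n$. Lemma 4.1, with $\ell=0$, gives $v$ with $d(v,g^iv)\le2$ for $|i|\le2n$. By Lemma 2.1, the vertices $v,\dots,g^{2n}v$ have a common neighbor $y$. Then the vertices $g^{-i}y$ and $g^jv$ with $0\le i,j<n$ span a $K_{n,n}$, a contradiction.

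Hence $\tau\ge1/(16n)$ on $G\setminus\{1\}$. On a finitely generated subgroup of $G$, the function $\tau$ is a seminorm, so this bound makes its sublevel sets finite. Thus in both cases every finitely generated subgroup acts metrically properly.

By Theorem B, $G\cong\mathbb Z^2$ and the action is planar. The induced action on $\mathbb E^2_\square$ is proper, hence free. Choosing one vertex in each fiber of the thick flat, equivariantly, gives an invariant flat. ∎

We close with examples showing that the statements are sharp.

**Example 7.3.** Take the vertex set $\mathbb R\times\{0,1\}$, and join $(s,0)$ to $(t,1)$ when $|s-t|\le1$. In an induced cycle, the two neighbors of a leftmost vertex have nested neighborhoods within the cycle. So every induced cycle has length four, and the graph is the 1-skeleton of a quadric complex.

Translation by $\theta$ has translation length $|\theta|$. Thus every $\mathbb Z^n$ has a lineal action that is free on vertices, with all nontrivial elements loxodromic. If $\theta$ is irrational, no nontrivial power of the translation preserves a geodesic line. So Corollary 7.2 fails without the condition on bicliques, and Theorem A(2) cannot provide an invariant geodesic.

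**Example 7.4.** Take the vertex set $\mathbb Z\times\{0,1\}$, and join $(i,0)$ to $(j,1)$ when $i\le j$. Neighborhoods on each side are nested, so this also gives a quadric complex. It has diameter three, but the shift stabilizes no biclique.

**Example 7.5.** Trees are quadric. Every countable group that is not finitely generated acts on a tree with unbounded orbits and no loxodromic element [Ser, I.6.1]. So Theorems A and C need finite generation. The action of $BS(1,2)$ on its Bass–Serre tree is of type (4), so Theorem B does not extend to all finitely generated solvable groups.
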